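\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HK}{\mathrm{HK}}
\newcommand{\sphere}{\mathbb S^3}
\newcommand{\pair}{(\sphere,\HK)}
\newcommand{\nb}[1]{\mathfrak N(#1)}
\newcommand{\hopf}{\mathbf h}
\newcommand{\knot}{\mathbf k}
\newcommand{\link}{\mathbf l}
\numberwithin{equation}{section}

\title[Twisting and finiteness]{Twisting and finiteness for handlebody-knots with homeomorphic exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisting along a disk or an annulus produces infinitely many genus two handlebody-knots with the same exterior. We prove that it is the only source of such families: there is a universal constant $N$ such that the genus two handlebody-knots with any given exterior fall into at most $N$ classes under twisting. For atoroidal exteriors containing a non-separating essential annulus, we also show that the exterior and the annulus diagram leave at most $N$ knot types, with exactly two exceptional diagrams.
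\end{abstract}

\maketitle

\section{Introduction}

A \emph{handlebody-knot} $\pair$ is a handlebody in the oriented $3$-sphere, considered up to ambient isotopy. In genus one it is determined by its exterior, by the theorem of Gordon and Luecke \cite{GL}. In genus two, the only genus considered below, Motto \cite{Mot} and Lee--Lee \cite{LL} found infinite families with a common exterior, and there are also examples with hyperbolic exterior \cite{BPW}. The families of Motto and Lee--Lee come from twisting along a disk or an annulus. One would like to know whether there are other mechanisms, and which invariants recover the information that the exterior loses; compare \cite[Question 1.3]{KOW2}.

The known answers concern special exteriors. \cite{IKO} treats certain toroidal ones. \cite{W1} shows that the annulus diagram separates the members of four explicit families, and that for two kinds of diagram the exterior and the diagram determine the knot type. It also gives an infinite family with a common exterior whose diagram is a single loop labeled $\hopf_2$. \cite{KOW2} shows that the handlebody-knots induced by Eudave-Mu\~noz knots are determined by the slopes of their characteristic annuli.

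This paper gives an answer for all exteriors. We prove that \emph{the handlebody-knots with a given exterior form at most $N$ classes under twisting, where $N$ is a universal constant}. Moreover, at most $N$ of them have neither a trivial constituent knot nor a coaxial constituent link (Theorem \ref{t:main}). No atoroidality or irreducibility is assumed. We then pass from the families of \cite{W1} to every atoroidal exterior with a non-separating essential annulus. For these, \emph{at most $N$ handlebody-knots share the exterior and the annulus diagram, unless the diagram is a single loop labeled $\hopf_2$ or $\link(0,0)$} (Theorem \ref{t:diagram}). Both exceptions are necessary (Theorem \ref{t:sharp}). We do not compute $N$, and we do not recover the exact uniqueness proved in \cite{W1,KOW2} for the special cases treated there.

Both results rest on Theorem \ref{t:meridian}: up to homeomorphisms of the exterior, every handlebody that completes it to $\sphere$ has a meridian in a list of universally bounded size. For hyperbolic exteriors this is due to Lackenby \cite[Theorems 1 and 2]{Lac}. For general exteriors, \cite{MSTW} finds a short meridian after changing the embedding, among other things by twists along annuli, with a bound that depends on the size of a triangulation. What is new in Theorem \ref{t:meridian} is a universal bound in the presence of essential annuli and tori. The model for Theorem \ref{t:main} is Gordon's finiteness theorem for links \cite{Gor}.

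Sec.\ \ref{s:prelim} fixes notation and recalls the annulus diagram. In Sec.\ \ref{s:short} we bound a meridian up to Dehn twists along a multicurve. These twists need not extend over the exterior, and Sec.\ \ref{s:untwist} removes them. The classification results are derived in Sec.\ \ref{s:class}.

\section{Fillings and annuli}\label{s:prelim}

Manifolds are piecewise linear, homeomorphisms of $3$-manifolds preserve orientation, and $\nb X$ is a regular neighborhood of $X$. We write $M$ for a handlebody-knot exterior and $S$ for its boundary; note that $M$ is irreducible. A \emph{curve} is an essential simple closed curve, up to isotopy. A \emph{multicurve} is a possibly empty union of disjoint non-parallel curves. The distance between slopes on a torus is denoted by $\Delta$.

\emph{Bounded} always means bounded by a universal constant. A \emph{bounded list} is a set of bounded size. Its members may depend on $M$ and on the data fixed so far.

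\subsection{Fillings}
We identify two handlebodies, or compression bodies, with outer boundary $S$ if they have the same meridians. The mapping class group of $S$ acts on them. A \emph{filling} of $M$ is a handlebody $H$ with $M\cup_S H\cong\sphere$. Two fillings are \emph{equivalent} if they differ by a mapping class that extends over $M$. Equivalence classes of fillings correspond to handlebody-knots with exterior $M$. A set of curves \emph{covers} a set of fillings if each of these fillings is equivalent to one with a meridian in the set.

For a curve $m\subset S$, let $C_m$ be the compression body obtained by attaching a $2$-handle to $S\times I$ along $m$, and put $M[m]=M\cup C_m$. The inner boundary $\partial_-C_m$ consists of one or two tori. The handlebodies with meridian $m$ are the Dehn fillings of $C_m$.

Let $t_\gamma$ be the Dehn twist along $\gamma$. The twist along an annulus with boundary $\gamma\cup\gamma'$ restricts to $(t_\gamma t_{\gamma'}^{-1})^{\pm1}$ on the boundary of the ambient manifold.

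\begin{definition}
Let $C$ be a compression body with outer boundary $S$ whose inner boundary consists of at most two tori, and let $c\subset S$ be a multicurve. Then $[C,c]$ is the set of fillings equivalent to a filling $\tau H'$, where $H'$ is a Dehn filling of $C$ and $\tau$ is a product of twists along components of $c$.
\end{definition}

A filling $H$ has a Seifert form $\theta_H(x,y)=\operatorname{lk}(x^+,y)$ on $H_1(S)$, where $x^+$ is pushed into $M$. It induces a perfect pairing of $H_1(M)$ with $H_1(H)$, and its antisymmetrization is the intersection form, up to sign. For disjoint curves $c_1,\dots,c_k$, replacing $H$ by $t_{c_1}^{n_1}\cdots t_{c_k}^{n_k}H$ amounts to $1/n_i$-surgery on the $c_i$ in the framing given by $S$. If the result is again a filling, then, with a suitable sign convention for twists,
\begin{equation}\label{e:det}
\det\big(\delta_{ij}+n_i\,\theta_H(c_i,c_j)\big)=\pm1 .
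\end{equation}

\subsection{Characteristic pieces and the annulus diagram}
Suppose $M$ is $\partial$-irreducible. By the Jaco--Shalen--Johannson decomposition and hyperbolization \cite{Joh,Bon}, a unique minimal system of essential annuli and tori, called \emph{characteristic}, cuts $M$ into pieces of three kinds. A piece is admissibly Seifert fibered, admissibly $I$-fibered, or, after deleting its frontier, hyperbolic of finite volume with totally geodesic boundary.

For each piece $Y$ the number $\chi(Y\cap S)=\chi(\partial Y)$ is even and non-positive. Hence exactly one piece $U$ has $\chi(U\cap S)=-2$. It is hyperbolic or an $I$-bundle, and $S-U$ consists of at most three annuli.

When $M$ is also atoroidal, we use the following facts.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} \cite{KO,FK}, as summarized in \cite[Sec.\ 2.2]{W1}. Relative to a filling $H$, an essential annulus $A$ with boundary $l_1\cup l_2$ has one of these types.
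\begin{itemize}
\item \emph{Type $2$-$1$ or $2$-$2$}: one of the $l_i$ is a meridian, respectively non-separating or separating. The other is non-separating and is not a meridian.
\item \emph{Type $3$-$3$}: a separating meridian cuts $H$ into solid tori $V_1,V_2$, and $l_i$ is a non-meridional slope on $V_i$. Up to order, this \emph{slope pair} is $(\frac pq,\frac qp)$ with $pq\ne0$, or $(\frac pq,pq)$.
\item \emph{Type $3$-$2$ or $4$-$1$}: the $l_i$ are parallel, and $A$ cuts off a solid torus from $M$ on which they have a \emph{slope} $\frac pq$ with $q\ge2$. The type is $3$-$2$ if some meridian misses $\partial A$.
\end{itemize}
\item\label{A2} \cite{W2}; see also \cite[Sec.\ 3]{KOW1}. The pieces other than $U$ are solid tori, and each has an exceptional fiber unless $M$ contains a type $2$-$2$ annulus. If $U$ is the only piece, there is at most one characteristic annulus. If $U$ is an $I$-bundle, its base is a pair of pants, a once-punctured M\"obius band or a once-punctured Klein bottle. Only in the last case can a non-separating essential annulus be non-characteristic.
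\item\label{A3} \cite[Theorems 2.2 and 2.5(ii)]{KOW1}. No characteristic annulus is of type $4$-$1$. In the M\"obius band case, at most one of the two non-characteristic annuli is of type $4$-$1$.
\end{enumerate}
In types $3$ and $4$ we have $\theta_H(l_i,l_i)=pq$. In particular, only a type $2$-$2$ annulus has a separating boundary curve.

The \emph{annulus diagram} is the graph dual to the characteristic annuli, with the fibered nodes marked. Its edges are labeled $\hopf_1$, $\hopf_2$, $\link(r,s)$ or $\knot_i(r)$ for the types $2$-$1$, $2$-$2$, $3$-$3$ and $3$-$2$. Here $(r,s)$ is the slope pair and $r$ is the slope. The index $i$ records a subtype that we do not need.

\subsection{Primitive words}
Call a curve on $\partial H$ a \emph{primitive power} if it is conjugate in $\pi_1(H)=\langle a,b\rangle$ to a power of a primitive element. Every non-separating curve that misses a meridian is one.

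Let $w\neq1$ be a cyclically reduced word representing a primitive power, and let $[w]\in\mathbb Z^2$ be its abelianization. The description of primitives in \cite{OZ,CMZ} gives:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} no letter occurs in $w$ together with its inverse, so $|w|=\|[w]\|_1$;
\item\label{P2} each subword $u$ of the cyclic word $w$ satisfies $\big\|\frac{[u]}{|u|}-\frac{[w]}{|w|}\big\|_\infty<\frac1{|u|}$;
\item\label{P3} if both letters occur, then for one of them all syllables have exponent $\pm1$.
\end{enumerate}

\section{Short meridians}\label{s:short}

In this section $M$ is $\partial$-irreducible, $F=U\cap S$, and $c_U$ is the multicurve formed by the cores of $S-F$.

\subsection{Hyperbolic pieces}
The next proof adapts the area argument of \cite{Lac,HWZ} and the collar argument of \cite{Bas} to a piece whose boundary has cusps.

\begin{lemma}\label{l:hyp}
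If $U$ is hyperbolic, there is a bounded list of curves $m$ such that the sets $[C_m,c_U]$ contain all fillings.
\end{lemma}
\begin{proof}
Regard $U$ as the complete hyperbolic manifold, with its cusps compactified radially by the frontier. Then $F$ has area $4\pi$. Let $F_0\subset F$ be the complement of the open cusp neighborhoods bounded by horocycles of length $1$, and put $w=1/50$.

\emph{Step 1: the normal exponential map embeds $F_0\times[0,w]$ in $U$.}
Otherwise the universal cover of $U$ has boundary planes $\Pi\ne\Pi'$ and a point $x\in\Pi$ over $F_0$ with $d(x,\Pi')\le2w$. The orthogonal projection of $\Pi'$ to $\Pi$ is a disk or a horodisk. It contains the open ball about $x$ of radius $R$, where $\tanh R=1-2\tanh^2(2w)$, so $R>3$.

Distinct boundary planes have disjoint projections. A disk therefore embeds in $F$, which is impossible because $2\pi(\cosh R-1)>4\pi$. A horodisk covers an embedded cusp neighborhood of area at most $4\pi$. The horocycle through the image of $x$ then has length at most $4\pi e^{-R}<1$, a contradiction.

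We extend this embedding to a collar $S\times[0,w]$ of $S$ in $M$.

\emph{Step 2: a planar surface.}
Fix a filling $H$. Consider maps $f\colon(\Sigma,\partial\Sigma)\to(M,S)$, where $\Sigma$ is a disk with $n$ holes, the outer circle is non-trivial in $\pi_1(H)$, and the inner circles are trivial in $\pi_1(H)$. Such maps exist: take a null-homotopy in $\sphere$ of a loop in $S$ that is non-trivial in $H$, and make it transverse to a spine of $H$. Let $n$ be minimal. Then $n\geq1$, since $S$ is incompressible.

Suppose such a map $f$ is transverse to $S_t=S\times\{t\}$. We claim that at least $n$ circles of $f^{-1}(S_t)$ are essential in $S_t$ and trivial in $H_t=H\cup S\times[0,t]$. Among the circles of $\partial\Sigma\cup f^{-1}(S_t)$ that are non-trivial in $H_t$, take an innermost one. The other boundary circles of the region just inside it are trivial in $H_t$. So this region cannot map into $H_t$, and it maps into the complementary copy of $M$. Cap off its boundary circles that are inessential in $S_t$. The claim now follows from the minimality of $n$.

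\emph{Step 3: straightening.}
The universal cover of $M$ is a tree of simply connected spaces. Its vertices are the lifts $\tilde U$ of $U$ and the lifts of the components of $\overline{M-U}$. Define the projection of a point $p$ to $\tilde U$ to be $p$ if $p\in\tilde U$. Otherwise it is the ideal point corresponding to the frontier component that separates $p$ from $\tilde U$. Call a path \emph{straight} if it crosses each $\tilde U$ along the geodesic between the projections of its ends.

Triangulate $\Sigma$ by $3n-1$ triangles, with one vertex on each boundary circle, and move the vertices into the interior of $F$. Homotope the boundary edges within $S$ so that they meet $\partial F$ minimally and are geodesic in $F$. Their lifts do not backtrack in the tree, because the two edges of a lifted essential annulus lie in different lifts of $S$. So these lifts are straight. Make the other edges straight as well.

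The vertices of a lifted triangle have three distinct projections in at most one $\tilde U$. Span the geodesic triangle there, and the degenerate triangles in the other lifts of $U$. What remains to be spanned are loops in lifts of $\overline{M-U}$, and they contract in those lifts. We obtain a map $f$ as in Step 2, with the same $n$, whose area in $U$ is at most $(3n-1)\pi$.

\emph{Step 4: a short meridian.}
By the coarea formula, for some regular $t\in(0,w)$ the part of $f|f^{-1}(S_t)$ in $F_0\times\{t\}$ has length less than $3n\pi/w$. Projection to $F_0$ does not increase length. By Step 2, some essential loop in $S$ is null-homotopic in $H$ and has length less than $L=3\pi/w$ in $F_0$.

Put this loop in general position. The tower proof of the loop theorem \cite[Chapter 4]{Hem} yields a meridian that follows the loop outside arbitrarily small neighborhoods of the double points and uses each arc at most once. So $H$ has a meridian $m$ of length at most $L$ in $F_0$.

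\emph{Step 5: counting.}
Push the inessential arcs of $m\cap F_0$ out of $F_0$. An essential arc has length at least $2\log2>1$, because the horocycles of length $2$ bound disjoint open cusp neighborhoods. So $m$ is a component of $c_U$, or lies in $F_0$, or meets $F_0$ in at most $L$ arcs.

The surface $F_0$ carries boundedly many homotopy classes of simple loops and proper arcs of length at most $L$. Indeed, apart from boundary curves and at most three cores of thin collars, they stay in the $\epsilon$-thick part for some $\epsilon=\epsilon(L)$. That part is covered by boundedly many balls of radius $\epsilon/4$, and each class is determined by a sequence of these balls of bounded length. Finally, given the arcs, there are boundedly many ways to join them across $S-F_0$, up to twists along $c_U$.
\end{proof}

\subsection{$I$-bundles}

\begin{lemma}\label{l:tor}
If $U$ is an $I$-bundle and $M$ is toroidal, the conclusion of Lemma \ref{l:hyp} holds.
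\end{lemma}
\begin{proof}
Let $T$ be an essential torus disjoint from $U$, and let $H$ be a filling. Then $T$ bounds a solid torus $Y\supset H$ in $M\cup H$. Consider embedded connected planar surfaces $\Sigma\subset M\cap Y$ with $n$ boundary circles that bound disks in $H$, and one further circle that is either essential in $T$, or lies in $S$ and is non-trivial in $H$. A meridian disk of $Y$ transverse to a spine of $H$ gives one. Let $n$ be minimal. Then $n\ge1$, and the $n$ circles are meridians. Compressing $\Sigma$, or $\partial$-compressing it along $S$, would give a component of the same kind with smaller $n$. So neither is possible.

Isotope $\Sigma$ to meet the frontier of $U$ minimally, in essential circles and $x$ spanning arcs. For a piece $Q$ of $\Sigma$ with $k$ such arcs on its boundary, call $\chi(Q)-k/2$ its index. The indices add up to $1-n$. Pieces in $U$ may be taken vertical or horizontal \cite[Proposition 5.6]{Joh}, so they have index at most $0$.

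A disk piece outside $U$ is a meridian disk of a solid torus component of $\overline{M-U}$. It has $k\ge3$: if $k=1$, a frontier annulus would be $\partial$-parallel, and if $k=2$, the $I$-fibration of $U$ would extend over the solid torus. Hence every piece outside $U$ has index at most $-k/6$. It follows that $x\le6(n-1)$, so some meridian $m\subset\partial\Sigma$ crosses $c_U$ at most five times.

Now $m\cap F$ lies over at most five disjoint arcs, or over one simple loop, in the base of $U$. The base has Euler characteristic $-1$. Its homeomorphisms that fix the boundary lift to $U$ and extend over $M$. Up to these and twists along $c_U$, there are boundedly many possibilities for $m$.
\end{proof}

For atoroidal $M$ we use words instead.

\begin{lemma}\label{l:three}
Let $c=c_1\cup c_2\cup c_3$ be a multicurve of non-separating primitive powers on a genus two handlebody $H$. Then some meridian meets $c$ in at most $30$ points.
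\end{lemma}
\begin{proof}
We may assume that no $c_i$ is a meridian. The three curves bound a pair of pants, so they represent elements with $g_1g_2g_3=1$. Let $v_i\in H_1(H)$ be their classes, and put $\delta=|\det(v_1,v_2)|$. For $\phi\in H^1(H)$ put $\|\phi\|=\max_i|\phi(v_i)|$.

We claim that $H^1(H)$ has a basis $\phi_1,\phi_2$ with $\|\phi_1\|\le10$. This is clear if $\delta=0$. Otherwise $\|\cdot\|$ is a norm whose unit ball has area $3/\delta$. In rank two the successive minima are attained by a basis, so Minkowski's second theorem gives a basis with
\[
\|\phi_1\|\le\|\phi_2\|,\qquad \|\phi_1\|\,\|\phi_2\|\le 4\delta/3 .
\]
Choose free generators $a,b$ whose exponent sums are $\phi_1,\phi_2$, and let $w_i$ be the cyclic reduction of $g_i$. By \ref{P1}, $|w_i|\le2\|\phi_2\|$ and $|w_3|\le|w_1|+|w_2|$.

The last inequality forces the axes of $g_1$ and $g_2$ in the Cayley tree to meet. So, after conjugation, both are cyclically reduced. Then $w_3^{-1}$ is a subword of $w_1$ followed by a subword of $w_2$. Hence $w_3^{-1}$ shares a subword of length at least $|w_3|/2$ with $w_j$, for $j=1$ or $2$. By \ref{P2},
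\[
\Big\|\frac{v_j}{|w_j|}+\frac{v_3}{|w_3|}\Big\|_\infty<\frac4{|w_3|},
\qquad\text{so}\qquad
\delta=|\det(v_j,v_3)|<4|w_j|\le8\|\phi_2\| .
\]
Thus $\|\phi_1\|<32/3$, which proves the claim.

Take generators $a,b$ corresponding to $\phi_1,\phi_2$. Map $H$ to a wedge of two circles by a homotopy equivalence under which $c_i$ spells its cyclically reduced word. The preimage $\Sigma$ of a generic point of the circle $a$ meets $c$ in at most $30$ points, by \ref{P1}. After a homotopy fixed on $\partial H$, the surface $\Sigma$ is incompressible, and so consists of disks and spheres. It is dual to $\phi_1\ne0$, so one of the disks is a meridian disk.
\end{proof}

\begin{corollary}\label{c:short}
For every $\partial$-irreducible $M$ there is a bounded list of pairs $(m,c)$ such that the sets $[C_m,c]$ contain all fillings.
\end{corollary}
\begin{proof}
By Lemmas \ref{l:hyp} and \ref{l:tor}, we may assume that $M$ is atoroidal and $U$ is an $I$-bundle. A separating boundary curve of an essential annulus is a meridian of every filling, so we may assume there is none.

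Following \ref{A2}, we complete $c_U$ to a multicurve $c$ with three components. If the base is a pair of pants, put $c=c_U$. In the Klein bottle case, add the boundary of the non-separating vertical annulus. In the M\"obius band case, add a boundary curve of a non-characteristic annulus; there are two choices.

By \ref{A1} and \ref{A3}, for each filling some choice of $c$ consists of primitive powers. Lemma \ref{l:three} applies. The curves meeting a pants decomposition $c$ in at most $30$ points form boundedly many orbits under twists along $c$.
\end{proof}

\section{Untwisting}\label{s:untwist}

\subsection{Dehn fillings}
For a slope $f$ on a torus, choose a basis $f,g$ of the first homology. For a slope $\nu=\alpha g+\beta f\neq f$, put $x_f(\nu)=\beta/\alpha$. The slopes at distance one from $f$ correspond to the integers. For distinct slopes $f,f',\nu$ we have
\[
|x_f(\nu)-x_f(f')|=\frac{\Delta(\nu,f')}{\Delta(\nu,f)\,\Delta(f,f')} .
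\]
Together with the same identity for $f$ and $f'$ exchanged, this gives the torus case of Behrstock's inequality:
\begin{equation}\label{e:farey}
|x_f(\nu)-x_f(f')|>1\ \Longrightarrow\ \Delta(\nu,f')\ge2\ \text{ and }\ |x_{f'}(\nu)-x_{f'}(f)|<1 .
\end{equation}

Let $Z$ be an irreducible, $\partial$-irreducible link exterior, other than $T^2\times I$, with at most five boundary tori. Its JSJ pieces are hyperbolic or Seifert fibered. Since $Z\subset\sphere$, a Seifert piece has a planar base, and it has at least three boundary components and exceptional fibers in total.

Suppose some boundary tori $T$ are \emph{marked} with a slope $f_T$. Call a marked torus \emph{flat} if it lies in a Seifert piece with fiber $f_T$. Arguments of the following kind, by induction over the JSJ tree, appear in \cite{RY}.

\begin{lemma}\label{l:dehn}
Suppose that no piece containing a flat torus contains another flat torus or an unmarked torus of $\partial Z$. Then every Dehn filling $(\mu_T)$ of $Z$ that yields $\sphere$, with $\mu_T\ne f_T$ on the marked tori, satisfies one of the following for some $T$:
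\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $T$ is marked, and $x_{f_T}(\mu_T)$ lies in one of a bounded list of unit intervals;
\item $T$ is unmarked, and $\mu_T$ lies in a bounded list;
\item $T$ is unmarked and lies in a Seifert piece, and $\mu_T$ has distance one from the fiber.
\end{enumerate}
\end{lemma}
\begin{proof}
We induct on the number of flat tori. On a non-flat torus $T\subset\partial Z$, call $\mu_T$ \emph{exceptional} in the following cases.
\begin{itemize}
\item $T$ lies in a hyperbolic piece and $\mu_T$ has length at most $2\pi$. We use the disjoint cusps whose shortest geodesics have length $1$, so there are boundedly many such slopes \cite{BH}.
\item $T$ is unmarked, lies in a Seifert piece with fiber $f$, and $\Delta(\mu_T,f)\le1$.
\item $T$ is marked, lies in a Seifert piece with fiber $f$, and $|x_{f_T}(\mu_T)-x_{f_T}(f)|\le1$.
\end{itemize}
A filling with an exceptional slope satisfies the conclusion, so consider one without.

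Take a piece with no flat torus. After filling, it is negatively curved by the $2\pi$ theorem \cite{BH}, or it is Seifert fibered and has gained an exceptional fiber at each filled torus, by \eqref{e:farey}. So it is not simply connected, and if it has boundary, it is irreducible and $\partial$-irreducible. A piece with a flat torus remains Seifert fibered. Since $\sphere$ contains no incompressible torus, some piece $Q$ with a flat torus $T$ becomes a closed manifold or a solid torus.

Let $f=f_T$, and choose the coordinates $x_f$ on $\partial Q$ from a section of the complement of the exceptional fibers. Let $e$ be the sum of the Seifert invariants of $Q$ and of the numbers $x_f(\mu_{T'})$ for $T'\subset Q\cap\partial Z$. Each $T'\ne T$ is marked and non-flat. By \eqref{e:farey}, $x_f(\mu_{T'})$ is within $1$ of the fixed number $x_f(f_{T'})$. So $e-x_f(\mu_T)$ lies in a fixed interval of length $8$.

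If $Q$ becomes closed, the order of its first homology is $|e|$ times the product of the multiplicities. Then $|e|\le1$, and (i) holds.

If $Q$ becomes a solid torus, its meridian $\nu$ has $x_f(\nu)=-e$. Remove $Q$ from $Z$, and mark the new boundary torus with $f$. This torus is not flat, since fibers do not match across a JSJ torus. The induction hypothesis applies to the new manifold, filled along $\nu$ and the remaining slopes. Conclusion (i) for the new torus implies (i) for $T$, and the other conclusions carry over unchanged.
\end{proof}

\subsection{A bounded list of meridians}

\begin{lemma}\label{l:untwist}
If $M$ is $\partial$-irreducible, every set $[C,c]$ is covered by a bounded list of curves.
\end{lemma}
\begin{proof}
We induct on the pair $(|\partial_-C|,|c|)$, ordered lexicographically. It takes at most twelve values. If a meridian of $C$ misses $c$, as happens when $c=\emptyset$, then this meridian covers $[C,c]$. Assume that none does. It suffices to show that $[C,c]$ is contained in a bounded union of such sets with smaller pairs.

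Let $Z$ be the exterior of $c$ in $M\cup C$, and put $G=S\cap Z$. The surface $G$ is incompressible on both sides, and its components have negative Euler characteristic. So $Z$ is irreducible and has non-abelian fundamental group. As $\partial Z$ consists of tori, $Z$ is $\partial$-irreducible and is not $T^2\times I$, and $G$ is $\partial$-incompressible.

Mark the torus $T_i$ around each component $c_i$ of $c$ with the slope of $\partial G$. For $\tau=\prod t_{c_i}^{n_i}$, the manifold $M\cup\tau H'$ is a Dehn filling of $Z$. Its slope on $T_i$ has coordinate $n_i$ in a suitable basis. We may assume $[C,c]\neq\emptyset$, so that $Z$ is a link exterior.

\emph{Case 1: an incompressible annulus $R\subset Z$ joins the marked slope on some $T_i$ to a different boundary torus.}
Make $R\cap T_i$ disjoint from $G$, and then minimize $R\cap G$. An arc of intersection would be inessential in $R$, and could be removed. So $R\cap G$ consists of circles that are essential in both surfaces, and they cut $R$ into annuli lying in $M$ or in $C$.

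We get disjoint curves $c_i=\gamma_0,\gamma_1,\dots,\gamma_k$ in $S$, none of which crosses $c$, such that each $t_{\gamma_r}t_{\gamma_{r+1}}^{-1}$ extends over $M$ or over $C$. Moreover, either $\gamma_k=c_j$ with $j\ne i$, or $t_{\gamma_k}$ extends over $C$. Thus $t_{c_i}$ equals $g\,h\,t_{c_j}$ or $g\,h$, where $g$ extends over $M$ and $h$ extends over $C$. All these maps commute with each other and with the twists along $c$. Hence $[C,c]\subset[C,c-c_i]$.

\emph{Case 2: there is no such annulus.}
Then Lemma \ref{l:dehn} applies. In case (i), some $n_i$ lies in a bounded list, and the filling belongs to $[t_{c_i}^{n_i}C,\,c-c_i]$. In case (ii), it belongs to $[C(\mu_T),c]$ with $\mu_T$ in a bounded list. Here $C(\mu_T)$ denotes the Dehn filling of $C$ along $\mu_T$.

In case (iii), a torus $T\subset\partial_-C$ lies in a Seifert piece with fiber $f$. This piece contains an essential vertical annulus with both ends on $T$. The annulus cannot lie in $C$, where it would be $\partial$-parallel. After trivial circles of intersection with $G$ are removed, a subannulus in $C$ joins $f$ to a curve $\gamma\subset G$.

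Fix a slope $\mu_0$ at distance one from $f$. Twisting along the subannulus shows that $C(\mu_T)=t_\gamma^nC(\mu_0)$ for some $n$. So the filling belongs to $[C(\mu_0),c\cup\gamma]$, where $\gamma$ is omitted if it is parallel to a component of $c$. Here $|\partial_-C|$ has decreased.
\end{proof}

\begin{theorem}\label{t:meridian}
For every handlebody-knot exterior $M$, the set of all fillings is covered by a bounded list of curves.
\end{theorem}
\begin{proof}
If $M$ is $\partial$-irreducible, combine Corollary \ref{c:short} and Lemma \ref{l:untwist}.

If $M$ is $\partial$-reducible, then by Tsukui's theorem \cite{Tsu} every filling has a separating meridian that bounds a disk in $M$. The handlebody-knot is then the boundary sum of two solid tori lying in complementary balls. Their exteriors are the boundary-prime summands of $M$, which are unique \cite{Gro}. By \cite{GL} there is only one knot type, and one curve suffices.
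\end{proof}

\section{Classification problems}\label{s:class}

\subsection{Gordon--Luecke type theorems}
Let $\mathbf D\subset\HK$ be a union of disjoint meridian disks, and consider a properly embedded disk or annulus in $E(\HK)\cup\nb{\mathbf D}$. A power of the twist along it carries the exterior $E(\HK)$ onto the exterior of a handlebody-knot. This is the twisting operation of \cite[Sec.\ 3.1]{W1}. We call the equivalence relation it generates \emph{twist equivalence}.

A \emph{constituent} knot or link of $\HK$ is the core of the result of cutting $\HK$ along one meridian disk. A two-component link is \emph{coaxial} if an incompressible annulus in its exterior joins the two boundary tori.

\begin{theorem}\label{t:main}
There is a constant $N$ such that, for every $M$, the genus two handlebody-knots with exterior $M$ form at most $N$ twist equivalence classes. At most $N$ of these handlebody-knots have neither a trivial constituent knot nor a coaxial constituent link.
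\end{theorem}
\begin{proof}
By Theorem \ref{t:meridian}, it suffices to treat the fillings with a fixed meridian $m$.

If $m$ is non-separating, $M[m]$ is a knot exterior. By \cite{GL}, it has only one slope yielding $\sphere$, unless it is a solid torus. In that case such slopes differ by twists along a disk. Therefore:
\begin{itemize}
\item[$(*)$] two fillings with a common non-separating meridian are twist equivalent, and they coincide unless both have a trivial constituent knot.
\end{itemize}

Let $m$ be separating, and put $Z=M[m]$. A filling is a pair of slopes $(\mu_1,\mu_2)$ on the tori $T_1,T_2$ of $\partial Z$, and each $\mu_i$ is a non-separating meridian.

If $Z$ is reducible, it is a connected sum of two knot exteriors. Given fillings $(\mu_1,\mu_2)$ and $(\mu_1',\mu_2')$, the pair $(\mu_1,\mu_2')$ is a filling too, and $(*)$ gives both assertions. If $Z=T^2\times I$, the link is coaxial. Twists along vertical annuli generate $SL_2(\mathbb Z)$, which acts transitively on the fillings.

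In the remaining cases we use Lemma \ref{l:dehn}. Suppose first that $T_1$ and $T_2$ lie in the same Seifert piece, so that the link is coaxial. Apply the lemma without marks. In case (iii), twisting along a vertical annulus from $T_1$ to $T_2$ turns the slope concerned into a fixed one. So, up to twist equivalence, $\mu_1$ or $\mu_2$ lies in a bounded list, and $(*)$ applies.

Otherwise, sort the fillings into at most four groups, according to which $T_i$ lie in a Seifert piece and have $\mu_i$ at distance one from the fiber. For each group, mark those tori with the fiber. Then (iii) cannot occur, so $\mu_1$ or $\mu_2$ lies in a bounded list. Both assertions follow from $(*)$.
\end{proof}

\begin{corollary}
Let $M$ be $\partial$-irreducible and atoroidal, with no non-separating essential annulus. If some handlebody-knot with exterior $M$ has a trivial constituent knot or a coaxial constituent link, then infinitely many handlebody-knots have exterior $M$. Otherwise at most $N$ do.
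\end{corollary}
\begin{proof}
Twists along essential annuli and tori generate a subgroup of finite index in the mapping class group of $M$ \cite[Corollary 27.6]{Joh}. Here they act trivially on $S$, since a separating annulus has parallel boundary curves. So each equivalence class of fillings is finite.

A trivial constituent knot gives infinitely many fillings by twisting. So does a coaxial constituent link, since its annulus cannot be meridional at both ends. The last assertion follows from Theorem \ref{t:main}.
\end{proof}

\subsection{Exterior and annulus diagram}
In this subsection $M$ is $\partial$-irreducible and atoroidal.

\begin{lemma}\label{l:33}
Let $A\subset M$ be an essential annulus and $m\subset S$ a curve. The fillings with meridian $m$ in which $A$ is of type $3$-$3$, with a given ordered slope pair other than $(0,0)$, form boundedly many equivalence classes.
\end{lemma}
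\begin{proof}
Orient the components $l_1,l_2$ of $\partial A$ in parallel, and let $P$ be the four-holed sphere obtained by cutting $S$ along them. Let $\mathcal H$ be the set of all fillings in which $A$ has the given slope pair. For $H\in\mathcal H$, all four numbers $\theta_H(l_i,l_j)$ equal a fixed integer $\theta\ne0$. Let $D(H)\subset P$ be the separating meridian given by \ref{A1}. Then $l_1,l_2$ represent $a^{q_1},b^{q_2}$, where the $q_i\geq 1$ are the denominators of the slopes.

A curve $u\subset P$ that meets $D(H)$ minimally in $2d>0$ points spells a cyclically reduced word with $d$ syllables $a^{\pm q_1}$ and $d$ syllables $b^{\pm q_2}$. Hence $D(H)$ is the only meridian in $P$. The class of $u$ in $H_1(S)$ is $0$ or $\pm l_1\pm l_2$. So if $u$ is a primitive power, \ref{P1} shows that $d=1$ and that $u$ is non-separating.

Let $H_0,H\in\mathcal H$, and let $\tau$ be a mapping class supported in $P$ that takes $D(H_0)$ to $D(H)$. Then
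\begin{equation}\label{e:form}
H=\tau\,t_{l_1}^{i}t_{l_2}^{j}H_0\quad\text{for some } i,j .
\end{equation}
Indeed, on each side of $D(H)$ we have two meridian-longitude bases, one from $H$ and one transported from $H_0$. The component of $\partial A$ on that side has the same coordinates in both, so they differ by a power of the twist along it. Twisting along $A$, we may take $j=0$ up to equivalence.

\textbf{Claim 1: the $H\in\mathcal H$ with a given $D(H)$ form at most two classes.}
By \eqref{e:form} they are equivalent to fillings $t_{l_1}^iH_0$, and $|1+i\theta|=1$ by \eqref{e:det}.

\textbf{Claim 2: for a non-peripheral curve $u\subset P$, the $H\in\mathcal H$ in which $u$ is a primitive power form boundedly many classes.}
If $u$ is separating, then $u=D(H)$ and Claim 1 applies. Otherwise $D(H)$ meets $u$ twice. The curves in $P$ that separate $S$ and meet $u$ twice form a single orbit of $t_u$. So the fillings in question are equivalent to fillings $t_{l_1}^it_u^kH_0$.

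Suppose $u$ is homologous to $\pm(l_1-l_2)$. Then \eqref{e:det} reads $|1+i\theta|=1$, so there are at most two values of $i$. If one of them occurred with two values of $k$, then $u$ would be unknotted in $M\cup H$ for such a filling $H$, by \cite{GL}.

The curve $u$ cuts the boundary of $Y=H\cup\nb A$ into two once-punctured tori. If $u$ is unknotted, one of them compresses in $Y$ or in its exterior, and so $u$ bounds a disk in $Y$ or in $M$. But $M$ is $\partial$-irreducible, and $u$ is non-trivial in $\pi_1(H)$, which embeds in the HNN extension $\pi_1(Y)$. So $i$ determines $k$.

Suppose $u$ is homologous to $\pm(l_1+l_2)$. Then \eqref{e:det} reads
\[
|1+(i+4k)\theta|=1 .
\]
The link $l_1\cup u\subset M\cup H_0$ has linking number $\pm2\theta$, so it is neither split nor a Hopf link. Mark both tori of its exterior with the framing given by $S$. In the basis of meridians, the marked slopes have homology classes $(\theta,2\theta)$ and $(2\theta,4\theta)$, so no annulus joins them. By Lemma \ref{l:dehn}, $i$ or $k$ lies in a bounded list. Each determines the other up to two choices, and this proves the claim.

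Now let $m$ be non-separating, and put $T=\partial_-C_m$. If $P$ compresses in $C_m$, the compressing curve equals $D(H)$ for all our fillings, and Claim 1 applies. So assume that $P$ is incompressible in $C_m$.

Wu's theorem \cite[Theorem 1]{Wu} states that, if no incompressible annulus joins $P$ to $T$, then any two slopes on $T$ whose fillings make $P$ compressible have distance at most one. In that case there are at most three fillings.

Otherwise an annulus joins a slope $f\subset T$ to a curve $u\subset P$, and $u$ is a primitive power in every Dehn filling of $C_m$. By Claim 2 we may assume that $u$ is parallel to some $l_i$. The filling slope $\mu$ then satisfies $\Delta(\mu,f)=q_i$. If there is more than one filling, $M[m]$ is a solid torus and $\mu=\mu_0+n\lambda$, where $\lambda$ bounds a disk in $M[m]$. If $f\ne\lambda$, there are at most two values of $n$. If $f=\lambda$, the fillings differ by powers of $t_{l_i}$, and Claim 1 applies.

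Finally, let $m$ separate $S$ into once-punctured tori $T_1,T_2$, and put it in minimal position with $\partial A$. If they are disjoint, then $m=D(H)$ and Claim 1 applies. If some $\partial A\cap T_i$ consists of parallel arcs only, the curve $u\subset T_i$ that misses them is non-peripheral in $P$. It is a primitive power in each of our fillings, so Claim 2 applies.

Otherwise each $T_i$ contains a component of $\partial A$ or two non-parallel arcs of $\partial A$. The distinct separating curves $D(H)$ and $m$ intersect. Intersect the disks they bound, and take an outermost arc on the first. It gives an essential arc in some $T_i$ that misses $\partial A$ and whose slope is a meridian of $H$. At most four slopes in each $T_i$ are represented by arcs missing $\partial A$. So we are reduced to the non-separating case.
\end{proof}

\begin{lemma}\label{l:32}
Let $c_1,c_2\subset S$ be curves that are linearly independent in $H_1(M)$, and let $m\subset S$ be a curve. There are boundedly many fillings $H$ with meridian $m$ in which $c_1$ is a primitive power and $\theta_H(c_1,c_1)$, $\theta_H(c_2,c_2)$ take given values.
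\end{lemma}
\begin{proof}
Fix one such filling $H_0$. The form $\theta_H-\theta_{H_0}$ is symmetric and factors through $H_1(M)$. It therefore equals $t\sigma$ for some $t\in\mathbb Q$, where $\sigma$ is the non-degenerate symmetric form on $H_1(M;\mathbb Q)$ with $\sigma(c_i,c_i)=0$ and $\sigma(c_1,c_2)=1$. The right kernel of $\theta_H$ is the kernel of $H_1(S)\to H_1(H)$, which determines the filling slopes on $\partial_-C_m$. So $t$ determines $H$.

If $m$ is non-separating, it is non-zero in $H_1(M)$. The equation $\theta_H(\,\cdot\,,m)=0$ then determines $t$, and there is at most one filling.

Let $m$ separate $S$ into $T_1$ and $T_2$. If the link with exterior $M[m]$ has non-zero linking number, then $H_1(T_1;\mathbb Q)\cong H_1(M;\mathbb Q)$. The restriction of $\theta_H$ to $H_1(T_1)$ is degenerate, since $T_1$ contains a non-separating meridian. Its determinant is a polynomial in $t$ of degree exactly two. So there are at most two fillings.

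If the linking number is zero, each $T_i$ contains a slope $\lambda_i$ that is null-homologous in $M$, and the filling slopes are $\mu_i=\mu_i^0+n_i\lambda_i$. Put $x_i=c_1\cdot\lambda_i$. Then $(x_1,x_2)\neq(0,0)$, and
\[
\theta_H(c_1,c_1)-\theta_{H_0}(c_1,c_1)=\pm(n_1x_1^2+n_2x_2^2).
\]
If one $x_i$ vanishes, this determines the filling slope on the other torus.

If neither vanishes, each $c_1\cap T_i$ consists of arcs with at most three slopes, one of which is not $\lambda_i$. Unless $\mu_i$ lies in a bounded list, none of these slopes equals $\mu_i$, and one of them has distance at least two from $\mu_i$. If this held for both $i$, the word spelled by $c_1$ would contradict \ref{P3}.

In both cases $\mu_1$ or $\mu_2$ lies in a bounded list, and the non-separating case applies.
\end{proof}

\begin{theorem}\label{t:diagram}
There is a constant $N$ with the following property. Let $\pair$ be a non-trivial atoroidal genus two handlebody-knot such that one of the following holds:
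\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $E(\HK)$ contains a non-separating essential annulus, and the annulus diagram is not a single loop labeled $\hopf_2$ or $\link(0,0)$;
\item $E(\HK)$ contains two separating characteristic annuli whose cores are linearly independent in $H_1(E(\HK))$.
\end{enumerate}
Then at most $N$ handlebody-knots have the same exterior and the same annulus diagram as $\pair$.
\end{theorem}
\begin{proof}
Put $M=E(\HK)$. By Theorem \ref{t:meridian}, it suffices to count the classes of fillings with the given diagram and a fixed meridian $m$.

In case (b), take a boundary curve $c_i$ of each annulus. By \ref{A1} and \ref{A3}, these curves are primitive powers in every filling. The diagram leaves boundedly many values for $\theta_H(c_i,c_i)$, so Lemma \ref{l:32} applies.

In case (a), let $A$ be the annulus. If $M$ contains a type $2$-$2$ annulus, then by \cite[Theorem 1.4]{W2} the diagram is one of those in \cite[Theorems 4.1 and 4.2]{W1}, and there is only one knot type. If $A$ is non-characteristic, we are in the Klein bottle case of \ref{A2}. There the slope in the diagram determines the knot type \cite[Theorems 1.8 and 1.10]{KOW2}. So assume that $A$ is characteristic and that there is no type $2$-$2$ annulus.

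The core of $A$ is not null-homologous in $M$. If it were, $A$ would have the label $\link(0,0)$. By \ref{A2} and the hypothesis, some piece would be a solid torus with an exceptional fiber. A fiber $c\subset S$ of that piece has $\theta_H(c,c)\ne0$. But $c$ can be made disjoint from $\partial A=l_1\cup l_2$, so it lies in the span of $l_1,l_2$ in $H_1(S)$. It is then null-homologous in $M$, a contradiction.

Thus in each filling $A$ is of type $2$-$1$, or of type $3$-$3$ with a slope pair other than $(0,0)$ that appears in the diagram. Lemma \ref{l:33} handles the second kind.

For the first kind, suppose $l_1$ is a meridian of $H$. Then $l_2$ bounds a disk in $M[l_1]$, so $M[l_1]$ is a solid torus. The fillings with meridian $l_1$ are therefore $t_{l_2}^nH=(t_{l_2}t_{l_1}^{-1})^nH$, and they are all equivalent. The same holds with $l_1$ and $l_2$ exchanged.
\end{proof}

\begin{remark}
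The four families of \cite[Sec.\ 3]{W1} all satisfy (a). Condition (b) holds whenever the diagram has two edges labeled $\knot_i(r)$ and $\knot_j(s)$ such that $rs$ is not the square of a rational number. Indeed, if the boundary curves $c_1,c_2$ are dependent in $H_1(M)$, then $\theta_H(c_1,c_1)\,\theta_H(c_2,c_2)=\theta_H(c_1,c_2)^2$.
\end{remark}

\subsection{Non-completeness}
The loop labeled $\hopf_2$ has to be excluded from Theorem \ref{t:diagram}(a), by \cite[Theorem 4.4]{W1}. The same is true of the other loop.

\begin{theorem}\label{t:sharp}
Some atoroidal exterior is shared by infinitely many handlebody-knots whose annulus diagram is a single loop labeled $\link(0,0)$.
\end{theorem}
\begin{proof}
Let $A_0\subset\sphere$ be an unknotted, untwisted annulus, and let $V_1,V_2$ be solid torus neighborhoods of its boundary circles. Let $A$ be the part of $A_0$ outside them, and let $W$ be the exterior of $V_1\cup V_2\cup\nb A$. By Myers' theorem \cite[Theorem 1.1]{Mye}, there is an arc in $W$ from $V_1$ to $V_2$ whose exterior $U$ in $W$ is irreducible, $\partial$-irreducible, atoroidal and anannular.

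Let $H$ be the union of $V_1$, $V_2$ and a neighborhood of this arc. Its exterior $M$ is obtained from $U$ by identifying two annuli in $\partial U$ whose cores are essential and non-parallel. The usual innermost circle and outermost arc arguments show that $M$ is $\partial$-irreducible and atoroidal, and that $A$ is its only essential annulus.

The components $l_1,l_2$ of $\partial A$ are unknotted and have framing zero. So each $H_n=t_{l_1}^nH$ is a filling. In it the $l_i$ are primitive, and they are null-homologous in $M$. Hence its diagram is the loop labeled $\link(0,0)$.

The handlebodies $t_{l_1}^it_{l_2}^jH$ are pairwise distinct. So the $H_n$ lie in distinct orbits of the twist $t_{l_1}t_{l_2}^{-1}$ along $A$. This twist generates a subgroup of finite index in the mapping class group of $M$ \cite[Corollary 27.6]{Joh}. The $H_n$ therefore represent infinitely many knot types.
\end{proof}

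Two questions are left open.

\begin{question}
What is the smallest possible $N$ in Theorem \ref{t:main}?
\end{question}

\begin{question}
Can linear independence be dropped from Theorem \ref{t:diagram}(b)?
\end{question}

\end{document}
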